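\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Pl}{Pl\"ucker }
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\val}{\operatorname{val}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem*{intro}{Theorem}

\title{Positive Tropical Affine Flags and the Positive Affine Dressian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An affine flag is a periodic chain of subspaces, described by infinitely many \Pl coordinates. We show that every periodic positive solution of the tropical incidence-\Pl relations is a limit of tropicalizations of affine flags with non-negative \Pl coordinates. Thus the totally non-negative tropical affine flag variety equals the totally non-negative affine flag Dressian. This extends Boretsky's theorem from $GL_n$ to its loop group. No finiteness or growth condition is needed, and periodicity may be replaced by invariance under any group of symmetries of the Dynkin diagram $A_\infty$. The main step is a factorization theorem for infinite tropical matrices.
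\end{abstract}

\section{Introduction}

A solution of the tropical \Pl relations need not come from a linear space, but a \emph{positive} solution always does \cite{SW,AHLS}. Boretsky \cite{Bor} proved the analogous statement for the complete flag variety $Fl_n$: its totally non-negative (TNN) tropicalization is cut out by the incidence-\Pl relations. The case of full support was also treated in \cite{JLLO}. Boretsky, Eur and Williams \cite{BEW} extended the theorem to consecutive ranks, and Olarte \cite{Ola} to ranks $(1,n-1)$. Our aim is to extend it to infinite flags with symmetry.

An \emph{affine flag} is a chain $\cdots\subset V_0\subset V_1\subset\cdots$ of spaces of Laurent series with $z^nV_c=V_{c+n}$. Its \Pl coordinates are indexed by \emph{Maya diagrams}, which are certain infinite subsets of $\Z$. They satisfy the usual incidence-\Pl relations and are invariant under translation by $n$. We allow infinitely many of them to be non-zero for each $V_c$, so we work with the thick flag variety of \cite{Kas}. More generally, any group $\Gamma$ of symmetries of the Dynkin diagram $A_\infty$ gives a space $Fl_\Gamma$ of $\Gamma$-invariant flags, where reflections impose self-duality.

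The \emph{TNN flag Dressian} $FlDr_\Gamma^{\ge0}$ consists of the $\Gamma$-invariant positive solutions of the tropical incidence-\Pl relations. The \emph{TNN tropical flag variety} $TrFl_\Gamma^{\ge0}$ is defined using every polynomial in the ideal of $Fl_\Gamma$. We prove the following in Theorem \ref{main}.

\begin{intro}
For every group $\Gamma$ of symmetries of $A_\infty$, we have $TrFl_\Gamma^{\ge0}=FlDr_\Gamma^{\ge0}$. This set is the closure of the set of valuations of $\Gamma$-invariant TNN flags, and the three-term relations cut it out among invariant points with flag matroid support.
\end{intro}

For $\Gamma=n\Z$, the variety $Fl_n$ is the part of $Fl_\Gamma$ where certain coordinates vanish, so this contains the main theorem of \cite{Bor}. We use the finite theorem as an input. It lifts each finite piece of a tropical flag, but gives no reason for the lift to be periodic. Indeed, periodicity creates new relations, which local solutions can violate (Example \ref{local}). Moreover, the cell parametrizations used in \cite{Bor} do not reach flags of infinite support. We replace them by Theorem \ref{dense}, which implies the following.

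\begin{intro}
Every periodic TNN tropical unitriangular matrix is a limit of tropicalizations of finite products of periodic whirls and curls.
\end{intro}

Whirls and curls, their commutation relation, and their extraction from real matrices by limits of ratios of minors are due to Lam and Pylyavskyy \cite{LP}, following \cite{ASW} in period one. Lemma \ref{hook} is a tropical version of that extraction. Tropical multiplication is not cancellative, so extraction alone may make no progress, and we combine it with a perturbation and a rigidity argument. The closest earlier results are Rietsch's tropical versions of Edrei's theorem \cite{Rie}, which parametrize and lift tropical totally positive matrices of period one. Periodic integer solutions of the tropical \Pl relations, subject to further inequalities and a stabilization condition, appear in the theory of affine crystals \cite{NSS,Mut}.

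Every point of $FlDr^{\ge0}_\Gamma$ also lifts exactly, over a suitable real closed field, and periodic points of finite support lift over real Hahn series (Corollary \ref{exact}). We do not know whether real Hahn series suffice for all points of infinite support.

Section 2 introduces affine flags and the matrices that we use. Section 3 proves the factorization theorem. Section 4 defines the tropical spaces and proves that they coincide.

\section{The Totally Non-Negative Affine Flag Variety}

Let $\K=\R((t^\R))$ be the real closed field of Hahn series, ordered by the sign of the leading coefficient, and let $\T=\R\cup\{\infty\}$. On non-negative elements, $\val:\K\to\T$ turns sums into minima and products into sums. Spaces of $\T$-valued functions carry the topology of pointwise convergence.

\begin{definition}
Let $\Lambda_c=\Z_{\le c}$. A \textbf{Maya diagram} is a set $S\subset\Z$ which differs from $\Lambda_0$ in finitely many elements. Its \textbf{charge} is $c(S)=|S\setminus\Lambda_0|-|\Lambda_0\setminus S|$. It lies in the \textbf{window} $[a,b]$ if $\Lambda_{a-1}\subseteq S\subseteq\Lambda_b$. The set of Maya diagrams is denoted $\cS$.
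\end{definition}

We identify the diagrams in a window with the subsets of that window. A \emph{move at the node} $i\in\Z$ replaces $i\in S$ by $i+1\notin S$. We write $S\le T$ if $T$ is obtained from $S$ by moves; this is the Gale order. The number of moves at $i$ is then $d_i(S,T)=|T\cap\Z_{>i}|-|S\cap\Z_{>i}|$. Put $d(S,T)=\sum_id_i(S,T)$ and $|S|=d(\Lambda_{c(S)},S)$.

The symmetries of $A_\infty$ are the maps $i\mapsto\pm i+m$ on nodes. They act on $\cS$: a translation sends $S$ to $S+m$, and $\theta:i\mapsto-i$ sends $S$ to $\{1-p\mid p\notin S\}$. Every symmetry $\gamma$ satisfies $\gamma\Lambda_c=\Lambda_{\gamma c}$ and takes moves at $i$ to moves at $\gamma i$. Throughout, $\Gamma$ is a group of symmetries.

\begin{definition}
The \textbf{incidence-\Pl relations} are the polynomials
\[
\sum_{j\in J\setminus I}(-1)^{|I\cap\Z_{>j}|+|J\cap\Z_{>j}|}P_{I\cup j}P_{J\setminus j},\qquad I,J\in\cS,\quad c(J)\ge c(I)+2 .
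\]
Let $I_\Gamma\subset\R[P_S\mid S\in\cS]$ be the ideal generated by these and all $P_{\gamma S}-P_S$ with $\gamma\in\Gamma$. The \textbf{flag variety} $Fl_\Gamma$ is the set of zeros of $I_\Gamma$ which have a non-zero coordinate of every charge. Its \textbf{totally non-negative part} $Fl_\Gamma^{\ge0}$ is the subset where all $P_S\ge0$.
\end{definition}

We do not divide by the rescalings of each charge. Within a window, these relations agree up to sign with those of the finite flag variety. For $\Gamma=n\Z$ they describe the affine flags of the introduction.

Let $U$ be the group of upper unitriangular $\Z\times\Z$ matrices over $\K$. Restriction to the rows and columns of a window is a homomorphism. For $S\le T$, let $\Delta_{S,T}(x)$ be the minor of $x\in U$ with rows $S$ and columns $T$, computed in any window containing both. These give all minors that do not vanish identically on $U$. We call $x$ \emph{TNN} if they are all non-negative. The \emph{flag minors} $P_S(x)=\Delta_{\Lambda_{c(S)},S}(x)$ satisfy the incidence-\Pl relations.

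Define an anti-automorphism $\iota$ of $U$ by $(x^\iota)_{ij}=(-1)^{i+j}(x^{-1})_{ij}$. In a window $W$, Jacobi's identity gives $\Delta_{I,J}(x^\iota)=\Delta_{W\setminus J,W\setminus I}(x)$, so $\iota$ permutes the minors. Translations act on $U$ by shifting both indices, and $\theta$ acts by $(\theta x)_{ij}=(x^\iota)_{1-j,1-i}$. This is an action by automorphisms. It commutes with $\iota$ and satisfies $\Delta_{\gamma S,\gamma T}(\gamma x)=\Delta_{S,T}(x)$. Hence the flag minors of a $\Gamma$-fixed TNN matrix form a point of $Fl_\Gamma^{\ge0}$.

\begin{definition}
For $\xi\in\K^\Z$, the \textbf{whirl} $M(\xi)\in U$ is the bidiagonal matrix with $(i,i+1)$ entry $\xi_i$. The \textbf{curl} is $N(\xi)=M(\xi)^\iota=M(-\xi)^{-1}$. For $\sigma,k\in\K_{>0}^\Z$, the \textbf{hook matrix} is
\[
H(\sigma,k)=N(\xi)M(\eta),\qquad \xi_i=\frac{\sigma_ik_i}{k_i+k_{i+1}},\qquad \eta_i=\frac{\sigma_ik_{i+1}}{k_i+k_{i+1}}.
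\]
\end{definition}

Each minor $\Delta_{S,T}$ of $M(\xi)$ or $N(\xi)$ is $0$ or $\prod_i\xi_i^{d_i(S,T)}$. So $H(\sigma,k)$ is TNN. Its $(i,i+1)$ entry is $\sigma_i$, and it depends on $k$ only up to a common scalar.

\begin{lemma}\label{equiv}
We have $H(\sigma,k)^\iota=H(\sigma,1/k)$ and $\gamma H(\sigma,k)=H(\gamma\sigma,\gamma k)$ for every symmetry $\gamma$.
\end{lemma}

\begin{proof}
The first identity and the case of translations are immediate. Since $\theta$ exchanges $M(\xi)$ and $N(\theta\xi)$, we have $\theta H(\theta\sigma,\theta k)=M(\eta')N(\xi')$, where
\[
\eta'_i=\frac{\sigma_ik_i}{k_{i-1}+k_i},\qquad \xi'_i=\frac{\sigma_ik_{i-1}}{k_{i-1}+k_i}.
\]
This product equals $N(\xi)M(\eta)$ exactly when $M(\eta)M(-\xi')=M(-\xi)M(\eta')$. That amounts to $\xi_i+\eta_i=\xi'_i+\eta'_i$ and $\eta_i\xi'_{i+1}=\xi_i\eta'_{i+1}$, both of which hold.
\end{proof}

\section{Factorization of TNN Tropical Matrices}

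\subsection{Tropical Matrices}

\begin{definition}
For TNN $x\in U$, let $\val(x)$ be the function $(S,T)\mapsto\val\Delta_{S,T}(x)$ on pairs $S\le T$. Let $\cU$ be the closure of the set of these functions. Its elements are \textbf{TNN tropical matrices}. The \textbf{flag part} of $X\in\cU$ is $\mu_X(S)=X(\Lambda_{c(S)},S)$.
\end{definition}

By the Cauchy--Binet formula, $\cU$ is a monoid under
\[
(XY)(R,T)=\min_{R\le S\le T}\{X(R,S)+Y(S,T)\}.
\]
The minimum is over a finite set, so multiplication is continuous. Since $X(S,S)=0$, we have the pointwise inequalities $XY\le X$ and $XY\le Y$. The map $\iota$ and the symmetries extend continuously to $\cU$. We write $\cU^\Gamma$ for the closed submonoid of $\Gamma$-invariant elements. Our task is to approximate these by valuations of $\Gamma$-\emph{fixed} matrices.

Every flag part $\mu$ satisfies the following consequences of the three-term relations, for $i<j<l<l'$ not in $R\in\cS$. We abbreviate $R\cup\{i,j\}$ to $Rij$.
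\begin{align}
\mu(Rj)+\mu(Ril)&=\min\{\mu(Ri)+\mu(Rjl),\ \mu(Rl)+\mu(Rij)\},\label{three}\\
\mu(Ril)+\mu(Rjl')&\le\mu(Ril')+\mu(Rjl).\label{monge}
\end{align}

\begin{lemma}\label{coords}
Let $\mu:\cS\to\R$ satisfy \eqref{three} and $\mu(\Lambda_c)=0$ for all $c$. Then $\mu=\mu_X$ for a unique $X\in\cU$, which is real-valued and depends continuously on $\mu$. On each window, $X$ agrees with $\val(x)$ for some TNN $x$. The same holds for a function $\mu$ given on a single window.
\end{lemma}

\begin{proof}
We use the following facts from \cite{BFZ}. On a window $[a,b]$, the flag minors indexed by the intervals $[i,j]$ with $a<i\le j\le b$ can be given arbitrary positive values. Every $\Delta_{S,T}$ with $S\le T$ in the window is a non-zero subtraction-free rational expression in them.

Give these minors the values $t^{\mu(S)}$, obtaining a TNN matrix $x$. If a subset of the window is not an interval, apply \eqref{three} with $i$ and $l$ its extreme elements and $j$ a gap. The other five subsets have smaller diameter, so by induction $\val P_S(x)=\mu(S)$ throughout the window. Tropicalizing the subtraction-free expressions gives continuous formulas for $X$, valid for any element of $\cU$ with flag part $\mu$. This proves uniqueness and continuity. Existence follows by enlarging the window.
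\end{proof}

For $s,\kappa\in\R^\Z$, put
\[
H[s,\kappa]=\val H(t^s,t^\kappa),\qquad E_s(S,T)=\sum_is_i\,d_i(S,T).
\]
Then $\val H(\sigma,k)=H[\val\sigma,\val k]$, and $H[s,\kappa]$ depends continuously on $s$ and the differences $\kappa_i-\kappa_{i+1}$. A real number used as a subscript of $E$ stands for a constant vector. Note that $E_s(R,S)+E_s(S,T)=E_s(R,T)$, so $E_s^2=E_s$.

\begin{lemma}\label{power}
As $m\to\infty$, we have $H[s,\kappa]^m\to E_s$. In particular $E_s\in\cU$ and $E_s^\iota=E_s$.
\end{lemma}

\begin{proof}
The parameters $\xi_i$ and $\eta_i$ have valuation at least $s_i$, so every power is at least $E_s$. On a single move at $i$, the value of $H[s,\kappa]$ is $s_i$. Making one move in each factor gives $H[s,\kappa]^m(S,T)\le E_s(S,T)$ for $m\ge d(S,T)$. The last claim follows from Lemma \ref{equiv}.
\end{proof}

For the rest of this section $\Gamma$ is infinite, so it contains translation by some $n\ge1$. An \emph{invariant vector} is a $\Gamma$-invariant element of $\R^\Z$.

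\begin{definition}
We call $H[s,\kappa]$ a \textbf{generator} if $s$ is invariant and $\gamma\kappa-\kappa$ is constant for each $\gamma\in\Gamma$. Let $\cR$ be the closure of the monoid that they generate.
\end{definition}

By Lemma \ref{equiv}, each generator is the valuation of a $\Gamma$-fixed hook matrix, and $\cR$ is a closed submonoid of $\cU^\Gamma$ stable under $\iota$. By Lemma \ref{power}, it contains $E_s$ for each invariant vector $s$.

\subsection{Removing Hooks}

For $X\in\cU$ and $i\le j$, let
\[
h(i,j)=\mu_X(\Lambda_{i-1}\cup j),\qquad e(i,j)=\mu_X(\Lambda_j\setminus i).
\]
If $X=\val(x)$, these are the valuations of the $(i,j)$ entries of $x$ and $x^\iota$. For real-valued $X$ and $a\le c<b$, put
\[
u_c(b)=h(c,b)-h(c+1,b),\qquad v_c(a)=e(a,c+1)-e(a,c).
\]
Telescoping gives
\begin{equation}\label{tele}
h(i,j)=\sum_{i\le c<j}u_c(j),\qquad e(i,j)=\sum_{i\le c<j}v_c(i).
\end{equation}

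\begin{lemma}\label{hook}
Let $X\in\cU^\Gamma$ satisfy $X\le E_r$ for some invariant vector $r$. Then the limits $u_c=\lim_{b\to\infty}u_c(b)$ and $v_c=\lim_{a\to-\infty}v_c(a)$ exist and are finite. Moreover $X=H[s,\kappa]X'$ for some $X'\in\cU^\Gamma$ and some generator with $s\le u$ and $s\le v$.
\end{lemma}

\begin{proof}
By non-negativity of $2\times2$ minors, $u_c(b)$ is non-decreasing in $b$, and $v_c(a)$ is non-decreasing as $a$ decreases. Both are at least $h(c,c+1)$, and both are invariant under shifting all indices by $n$. If a limit were infinite, \eqref{tele} would make $h$ or $e$ grow faster than linearly, contradicting $X\le E_r$.

\emph{Step 1: a finite factorization.} Fix a window $[a,b]$ and, by Lemma \ref{coords}, a TNN matrix $x$ with $\val(x)=X$ on it. Put
\[
f_c=x_{cb},\qquad g_c=P_{\Lambda_c\setminus a}(x),\qquad k_c=P_{(\Lambda_c\setminus a)\cup b}(x).
\]
The three-term relation for $a<c<b$ with $R=\Lambda_{c-1}\setminus a$ reads
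\begin{equation}\label{fg}
k_{c-1}+k_c=f_cg_c .
\end{equation}
Let $\xi_c=f_c/f_{c+1}$ and let $y=N(\xi)^{-1}x$ in this window. Row $c$ of $y$ is row $c$ of $x$ minus $\xi_c$ times row $c+1$, so the last column of $y$ vanishes above the diagonal. Expanding along that column gives $P_S(y)=P_{S\cup b}(x)/f_{c(S)+1}$ for $S$ in the window $[a,b-1]$.

The submatrix of $y$ with rows $[a,b-2]$ and columns $[a+1,b-1]$ is upper Hessenberg with ones on the subdiagonal. Its leading principal minors are $P_{\Lambda_c\setminus a}(y)=k_c/f_c\ne0$, and $k_a=f_a$. It therefore factors as $Lx'$, where $x'$ is upper unitriangular, indexed by $[a+1,b-1]$, and $L$ is lower bidiagonal with ones on the subdiagonal and diagonal entries $\eta_c=\xi_ck_{c+1}/k_c$. On the window $[a+1,b-1]$ this says that
\[
y=M(\eta)x',\qquad P_S(x')=P_{(S\setminus a)\cup b}(x)/k_{c(S)}.
\]
All flag minors of $x'$ are positive, so $x'$ is TNN. By \eqref{fg}, we have $\xi_c+\eta_c=f_cg_{c+1}/k_c$. Calling this $\sigma_c$, we obtain $x=H(\sigma,k)x'$ on $[a+1,b-1]$.

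Write $\mu=\mu_X$. Taking valuations gives
\begin{equation}\label{fin}
X=H[s(a,b),\kappa(a,b)]\,X^{a,b}\quad\text{on }[a+1,b-1],
\end{equation}
where
\[
\kappa_c(a,b)=\mu((\Lambda_c\setminus a)\cup b),\qquad s_c(a,b)=h(c,b)+e(a,c+1)-\kappa_c(a,b),
\]
and $X^{a,b}$ has flag part $\mu^{a,b}(S)=\mu((S\setminus a)\cup b)-\kappa_{c(S)}(a,b)$.

\emph{Step 2: convergence.} We show that these data converge as $a\to-\infty$ and $b\to\infty$ jointly. By \eqref{monge}, for $a'<a\le c<b<b'$,
\[
\kappa_c(a,b)+\kappa_c(a',b')\le\kappa_c(a,b')+\kappa_c(a',b).
\]
Since $h(c,b)=\kappa_c(c,b)$ and $e(a,c+1)=\kappa_c(a,c+1)$, it follows that $s_c(a,b)$ is non-decreasing as the window grows. Applying \eqref{fg} at $c+1$ and at $c$ gives $s_c(a,b)\le u_c(b)$ and $s_c(a,b)\le v_c(a)$. So $s_c(a,b)$ has a finite limit $s_c\le\min(u_c,v_c)$. The differences
\[
\kappa_c(a,b)-\kappa_{c+1}(a,b)=u_c(b)-v_{c+1}(a)-s_c(a,b)+s_{c+1}(a,b)
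\]
then converge as well. Let $\kappa_c=\lim(\kappa_c(a,b)-\kappa_0(a,b))$.

The number $\mu^{a,b}(S)$ is a sum of increments of $T\mapsto\mu((T\setminus a)\cup b)$ along a sequence of moves from $\Lambda_{c(S)}$ to $S$. The increment for a move at $i$ is non-increasing as the window grows. This is \eqref{monge} for the quadruples $(i,i+1,b,b')$ and $(a',a,i,i+1)$. Also $\mu^{a,b}(S)\ge\mu(S)$, by \eqref{fin}. Thus $\mu^{a,b}$ has a real-valued limit $\mu'$. By Lemma \ref{coords}, $X^{a,b}$ converges to the element $X'$ with flag part $\mu'$, and \eqref{fin} becomes $X=H[s,\kappa]X'$.

\emph{Step 3: invariance.} A symmetry $\gamma\in\Gamma$ takes $(S\setminus a)\cup b$ to $(\gamma S\setminus\bar a)\cup\bar b$, where $[\bar a,\bar b]$ is the image of the window $[a,b]$. Hence
\[
\kappa_{\gamma c}(\bar a,\bar b)=\kappa_c(a,b),\qquad s_{\gamma c}(\bar a,\bar b)=s_c(a,b),\qquad \mu^{\bar a,\bar b}(\gamma S)=\mu^{a,b}(S).
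\]
Because the limits are joint limits, $s$ and $\mu'$ are invariant, and $\kappa$ is invariant up to constants. By uniqueness in Lemma \ref{coords}, $X'\in\cU^\Gamma$.
\end{proof}

It can happen that $X'=X$. We next show that one can always reach this situation, and that it forces regular growth.

\begin{definition}
An element of $\cU^\Gamma$ has \textbf{slope} $w$ if both $h(i,j)$ and $e(i,j)$ equal $w_i+\cdots+w_{j-1}+o(j-i)$ as $j-i\to\infty$.
\end{definition}

\begin{lemma}\label{stable}
Let $X\in\cU^\Gamma$ and let $r$ be an invariant vector.
\begin{enumerate}
\item If $X=XE_r$, there are $Z\in\cU^\Gamma$ and an invariant vector $w$ such that $X\in\cR Z$, $Z=E_wZ=ZE_r$, and $Z$ has slope $w$.
\item If $X=E_rX$, there are $Z\in\cU^\Gamma$ and an invariant vector $w$ such that $X\in Z\cR$, $Z=ZE_w=E_rZ$, and $Z$ has slope $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\iota$ exchanges $h$ and $e$, it suffices to prove the first part. Consider the pairs $(Y,Z)\in\cR\times\cU^\Gamma$ with $X=YZ$ and $Z=ZE_r$. This set is closed and contains $(1,X)$. It is compact, because $Y\ge X$ and $Z\ge X$. Choose a pair for which $Z$ is maximal in the pointwise order, for example by maximizing $\sum_m2^{-m}\arctan Z(S_m,T_m)$ over an enumeration of the pairs $S\le T$.

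As $Z\le E_r$, Lemma \ref{hook} gives $Z=HZ'$ with $H=H[s,\kappa]$ a generator. Put $Z''=Z'E_r$. Then $Z=ZE_r=HZ''$, so $(YH,Z'')$ is one of our pairs and $Z''\ge Z$. By maximality $Z''=Z$. Thus $Z=H^mZ$ for all $m$, and Lemma \ref{power} gives $Z=E_sZ$.

In the product $E_sZ$, let the first factor make the single move at $c$ from $\Lambda_c$. This gives, for the functions $h$ and $e$ of $Z$,
\[
h(c,b)\le s_c+h(c+1,b),\qquad e(a,c+1)\le s_c+e(a,c).
\]
So $u\le s$ and $v\le s$. By Lemma \ref{hook}, $u=v=s$. Now \eqref{tele} and periodicity show that $Z$ has slope $w=s$.
\end{proof}

\subsection{Density of Products of Hook Matrices}

A slope controls all flag minors, up to an arbitrarily small loss per move.

\begin{lemma}\label{growth}
Let $Z\in\cU^\Gamma$ be real-valued of slope $w$, and let $\epsilon>0$. There is a constant $B$ such that $\mu_Z(S)\ge E_{w-\epsilon}(\Lambda_0,S)-B$ for all $S$ of charge $0$.
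\end{lemma}

\begin{proof}
Let $A=\Lambda_0\setminus S$ and $A'=S\setminus\Lambda_0$, and let $q$ be their common size. Then $|S|=\sum_{b\in A'}b-\sum_{a\in A}a\ge q^2$. Giambelli's identity expresses $P_S(x)$, up to signs, as the $q\times q$ determinant of the minors $P_{(\Lambda_0\setminus a)\cup b}(x)$ with $a\in A$ and $b\in A'$. By \eqref{fg}, such a minor has valuation at least $h(0,b)+e(a,0)$; for $a=0$ this is an equality by definition. Hence
\[
\mu_Z(S)\ge\sum_{b\in A'}h(0,b)+\sum_{a\in A}e(a,0).
\]
There is a constant $C$ such that $h(i,j)$ and $e(i,j)$ are at least $w_i+\cdots+w_{j-1}-\frac\epsilon2(j-i)-C$ for all $i\le j$. Therefore
\[
\mu_Z(S)-E_{w-\epsilon}(\Lambda_0,S)\ge\tfrac\epsilon2|S|-2Cq\ge\tfrac\epsilon2q^2-2Cq,
\]
which is bounded below.
\end{proof}

\begin{lemma}\label{rigid}
Let $r,w$ be invariant vectors, and let $Z\in\cU^\Gamma$ have slope $w$ and satisfy $Z=E_wZ\le E_r$. Suppose that $\mu_Z(T)\ge E_r(\Lambda_0,T)-B$ for some constant $B$ and all $T$ of charge $0$. Then $Z=E_r$.
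\end{lemma}

\begin{proof}
The value $h(0,j)$ is within $B$ of $r_0+\cdots+r_{j-1}$. So $w-r$ sums to zero over a period, and $w_i-r_i=\lambda_{i+1}-\lambda_i$ for an $n$-periodic sequence $\lambda$. Since $Z\le E_w$,
\[
-B\le(E_w-E_r)(\Lambda_0,T)=\sum_{p\in T\setminus\Lambda_0}\lambda_p-\sum_{p\in\Lambda_0\setminus T}\lambda_p .
\]
We may obtain $T$ from $\Lambda_0$ by removing arbitrarily many maximizers of $\lambda$ and adding as many minimizers. Hence $\lambda$ is constant and $w=r$.

Now $Z=E_rZ$ gives $\mu_Z(T)\le E_r(\Lambda_0,S)+Z(S,T)$. It follows that
\begin{equation}\label{bound}
(Z-E_r)(S,T)\ge-B\qquad\text{for all $S\le T$ of charge $0$.}
\end{equation}
Consider any minor, with finite row and column sets $I\le J$. After translating by a multiple of $n$, we may assume that they consist of positive integers. The minor is then indexed by the diagrams $\Lambda_{-|I|}\cup I$ and $\Lambda_{-|I|}\cup J$ of charge $0$, where here $|I|$ is the cardinality. So \eqref{bound} holds for every minor.

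Finally, replace $(I,J)$ by the union of $m$ of its translates by widely spaced multiples of $n$. The resulting minor is block triangular, so by periodicity the value of $Z-E_r$ is multiplied by $m$. Letting $m\to\infty$ gives $Z\ge E_r$.
\end{proof}

\begin{theorem}\label{dense}
If $\Gamma$ is infinite, then $\cU^\Gamma=\cR$. Thus every $\Gamma$-invariant TNN tropical matrix is a limit of valuations of finite products of $\Gamma$-fixed hook matrices.
\end{theorem}

\begin{proof}
Let $X\in\cU^\Gamma$. As $C\to\infty$ we have $E_CX\to X$. Since $\cR$ is closed, we may assume that $X=E_CX$. The second part of Lemma \ref{stable} gives $X\in Z\cR$, where $Z=ZE_w$ has slope $w$. It suffices to prove $Z\in\cR$.

As $\epsilon\to0$ we have $ZE_{w-\epsilon}\to Z$. So fix $\epsilon>0$, put $r=w-\epsilon$, and let $Y=ZE_r$. It suffices to prove $Y\in\cR$. By Lemma \ref{growth}, for $T$ of charge $0$,
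\[
\mu_Y(T)=\min_{S\le T}\{\mu_Z(S)+E_r(S,T)\}\ge E_r(\Lambda_0,T)-B.
\]
Since $Y=YE_r$, the first part of Lemma \ref{stable} gives $Y\in\cR Z'$, where $Z'=E_{w'}Z'=Z'E_r$ has slope $w'$. We have $Y\le Z'\le E_r$, so Lemma \ref{rigid} applies to $Z'$. It gives $Z'=E_r\in\cR$, and hence $Y\in\cR$.
\end{proof}

\section{Tropicalizing the Affine Flag Variety}

From now on $\Gamma$ is again arbitrary. We work in the space of functions $\mu:\cS\to\T$ whose \emph{support} $\{S\mid\mu(S)\ne\infty\}$ meets every charge. Closures are taken in this space.

\begin{definition}
Let $f$ be a real polynomial, and evaluate a monomial $P_{S_1}\cdots P_{S_m}$ at $\mu$ as $\mu(S_1)+\cdots+\mu(S_m)$. Then $\mu$ is a \textbf{positive solution} of $f$ if the minimum over monomials with positive coefficient equals the minimum over monomials with negative coefficient. An empty minimum is $\infty$.
\begin{itemize}
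\item The \textbf{TNN tropical flag variety} $TrFl_\Gamma^{\ge0}$ is the set of positive solutions of all $f\in I_\Gamma$.
\item The \textbf{TNN flag Dressian} $FlDr_\Gamma^{\ge0}$ is the set of $\Gamma$-invariant positive solutions of all incidence-\Pl relations.
\item The \textbf{TNN three-term flag Dressian} $(FlDr_\Gamma^{3M})^{\ge0}$ is the set of $\Gamma$-invariant positive solutions of the relations with three terms whose support is a flag matroid. This means that the support, restricted to any finite interval of charges and any sufficiently large window, is a flag matroid.
\end{itemize}
\end{definition}

Being a positive solution is a closed condition. We will use the finite theorem in the following form.

\begin{theorem}[{\cite[Theorem A]{BEW}}, extending \cite{Bor}]\label{finite}
Fix a finite ordered set and an interval of ranks. Let $\nu$ be a $\T$-valued function on the subsets of these ranks, not identically $\infty$ in any rank. The following are equivalent.
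\begin{enumerate}
\item It is a limit of valuations of flags over Puiseux series whose non-zero \Pl coordinates have positive leading coefficient.
\item It is a positive solution of all incidence-\Pl relations in these ranks.
\item Its support is a flag matroid, and it is a positive solution of those relations which have three terms.
\end{enumerate}
\end{theorem}

The third condition includes the three-term relations within each rank. For these to imply all relations within that rank, we also use the equality of weak and strong matroids over the signed tropical hyperfield \cite{BB}.

To pass from flags to matrices, we need two perturbations. Let $C$ be a positive integer, and let $D$ be a $\Gamma$-stable set of nodes containing no infinite interval. Define
\begin{align*}
\mu^+_C(T)&=\min\{\mu(S)+C\,d(S,T)\mid S\le T\},\\
\mu^-_{D,C}(T)&=\min\{\mu(S)+C\,d(T,S)\mid S\ge T,\ d_i(T,S)=0\text{ for all }i\notin D\}.
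\end{align*}
Both minima are over finite sets, so both functions tend to $\mu$ as $C\to\infty$.

\begin{lemma}\label{perturb}
If $\mu\in FlDr_\Gamma^{\ge0}$, then $\mu^+_C$ and $\mu^-_{D,C}$ lie in $FlDr_\Gamma^{\ge0}$.
\end{lemma}

\begin{proof}
Invariance is clear. Fix a relation, and consider the interval of charges between its two charges. Choose a window $[a,b]$ with $a-1,b\notin D$ which contains the diagrams of the relation and a point of the support in each of these charges. The values of $\mu^+_C$ and $\mu^-_{D,C}$ in this window depend only on the values of $\mu$ in it. By Theorem \ref{finite}, the latter are limits of valuations of non-negative flags.

Let $Q_D$ be the matrix on this window with ones in the positions $(i,i+1)$ for $i\in D$ and zeros elsewhere. The minor $\Delta_{S,T}$ of $\exp(t^CQ_D)$ is $t^{Cd(S,T)}/d(S,T)!$ times the number of sequences of moves from $S$ to $T$ at nodes of $D$. Multiply our flags on the right by $\exp(t^CQ_\Z)$, or by the transpose of $\exp(t^CQ_D)$. By Cauchy--Binet, we obtain non-negative flags whose valuations tend to $\mu^+_C$ or $\mu^-_{D,C}$. Each of them is a positive solution of the relation, hence so is the limit.
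\end{proof}

\begin{theorem}\label{main}
For every group $\Gamma$ of symmetries of $A_\infty$, these four sets coincide:
\begin{enumerate}
\item the TNN tropical flag variety $TrFl_\Gamma^{\ge0}$,
\item the TNN three-term flag Dressian $(FlDr_\Gamma^{3M})^{\ge0}$,
\item the TNN flag Dressian $FlDr_\Gamma^{\ge0}$,
\item the closure $\mathcal V$ of $\val\bigl(Fl_\Gamma^{\ge0}(\K)\bigr)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The inclusions $\mathcal V\subseteq TrFl_\Gamma^{\ge0}\subseteq FlDr_\Gamma^{\ge0}$ follow from the definitions. The second and third sets agree by Theorem \ref{finite}, applied to large windows. It remains to show that every $\mu\in FlDr_\Gamma^{\ge0}$ lies in $\mathcal V$.

Suppose first that $\Gamma$ contains translation by $n\ge1$. In a flag matroid, each constituent has a unique Gale minimal basis, and these bases are nested \cite{BGW}. A diagram below one in a given window lies in that window, so these minimal bases do not change as the window grows. Hence the support of $\mu$ has a least element $S_c$ in each charge $c$, with $S_c\subset S_{c+1}$ and $\gamma S_c=S_{\gamma c}$. We use induction on $\sum_{c=1}^n|S_c|$.

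Let $D$ be the set of nodes $i$ such that some $S_c$ contains $i+1$ but not $i$. It is $\Gamma$-stable. If $\pi(p)$ denotes the least $c$ with $p\in S_c$, then $D=\{i\mid\pi(i+1)<\pi(i)\}$. Since $\pi(p+n)=\pi(p)+n$, the periodic set $D$ is not all of $\Z$, so it contains no infinite interval. If $D\ne\emptyset$, the sum $\sum_{c=1}^n|S_c|$ is strictly smaller for $\mu^-_{D,C}$ than for $\mu$. By Lemma \ref{perturb} and induction, $\mu^-_{D,C}\in\mathcal V$ for all $C$, and so $\mu\in\mathcal V$.

If $D=\emptyset$, then $S_c=\Lambda_c$ for all $c$, and $\mu^+_C$ is real-valued. By Lemma \ref{perturb}, we may thus assume that $\mu$ is real-valued. Rescaling the coordinates of each charge $c$ by $t^{\mu(\Lambda_c)}$ preserves $Fl_\Gamma^{\ge0}$, so we may also assume that $\mu(\Lambda_c)=0$. Lemma \ref{coords} gives $\mu=\mu_X$ with $X\in\cU$, and $X$ is invariant by uniqueness. By Theorem \ref{dense}, $X$ is a limit of valuations of $\Gamma$-fixed TNN matrices. Their flag minors lie in $Fl_\Gamma^{\ge0}(\K)$, so $\mu\in\mathcal V$.

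Now suppose that $\Gamma$ is finite. It suffices to approximate $\mu$ on an arbitrary $\Gamma$-stable window $W$. Choose a finite $\Gamma$-stable interval $D$ so large that $\mu^-_{D,C}$ is finite at every $\Lambda_c$ in $W$. Replacing $\mu$ by $(\mu^-_{D,C})^+_C$ and rescaling, we may assume that $\mu$ is real-valued on $W$ and vanishes at these $\Lambda_c$. Lemma \ref{coords} gives a TNN matrix $x$ on $W$ whose valuation is $\Gamma$-invariant and has flag part $\mu$. Repeat $x$ along the diagonal to form a block diagonal element of $U$. Its valuation is invariant under the infinite group generated by $\Gamma$ and translation by the length of $W$. Theorem \ref{dense} for that group supplies the required $\Gamma$-fixed matrices.
\end{proof}

The closure can be removed by enlarging the field, or by restricting the support.

\begin{cor}\label{exact}
There is a real closed field $\widehat\K\supset\K$ with a convex valuation $\widehat\K\to\T$ such that, for every $\Gamma$,
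\[
FlDr_\Gamma^{\ge0}=\val\bigl(Fl_\Gamma^{\ge0}(\widehat\K)\bigr).
\]
If $\Gamma$ is infinite and $\mu\in FlDr_\Gamma^{\ge0}$ has finite support in each charge, then $\mu$ lifts to $Fl_\Gamma^{\ge0}(\K)$. If in addition its finite values are rational, it lifts over real Puiseux series.
\end{cor}

\begin{proof}
Fix a non-principal ultrafilter $\omega$ on $\mathbb N$. On the ultrapower of $\K$, put $\val(f)=\lim_\omega\val f_m\in[-\infty,\infty]$. The elements with $\val f>-\infty$ form a convex valuation ring, whose maximal ideal is $\{\val f=\infty\}$. Its residue field $\widehat\K$ is real closed, contains $\K$, and inherits $\val$. By Theorem \ref{main}, any $\mu\in FlDr^{\ge0}_\Gamma$ is the limit of the valuations of a sequence in $Fl_\Gamma^{\ge0}(\K)$. This sequence defines a point of $Fl_\Gamma^{\ge0}(\widehat\K)$ with valuation $\mu$. The reverse inclusion is immediate.

In the second case, the support has finitely many $\Gamma$-orbits, so a lift has finitely many unknown coordinates. By Hilbert's basis theorem, finitely many equations suffice. The existence of a solution with $P_S>0$ and $\val P_S=\val t^{\mu(S)}$ on the support is then a first-order statement, which holds in $\widehat\K$. Real closed fields with a non-trivial convex valuation have a model complete theory \cite{CD}. So the statement holds in $\K$, and in the real Puiseux series when these contain the parameters $t^{\mu(S)}$.
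\end{proof}

We close by showing that the relations inside windows of a fixed size need not guarantee a periodic lift on those windows. This is in contrast with Theorem \ref{finite}.

\begin{example}\label{local}
\textnormal{Let $\Gamma=2\Z$, let $x\in U$ be $\Gamma$-fixed, and put $y=x^\iota$. By Jacobi's identity, $x$ and $y$ have the same minor in rows $\{i,i+1\}$ and columns $\{i+2,i+3\}$. Compare the cases $i=1$ and $i=2$, using $x_{13}=x_{35}$ and $y_{13}=y_{35}$. This gives}
\[
x_{23}x_{14}+x_{34}y_{25}=x_{23}y_{14}+x_{34}x_{25}.
\]
\textnormal{Define $\mu$ on the diagrams that lie in some window of length four, as follows. It is $\infty$ on the even translates of $\Lambda_4\setminus1$ and $\Lambda_1\cup5$, which index $y_{14}$ and $x_{25}$, and $0$ elsewhere. On each such window, $\mu$ is the valuation of a real TNN flag whose only vanishing coordinate is $P_{234}$ or $P_4$. So $\mu$ is periodic and is a positive solution of every relation inside these windows. However, it gives the left side of the identity the valuation $0$ and the right side the valuation $\infty$. It is therefore not a limit of valuations of periodic TNN flags.}
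\end{example}

\begin{thebibliography}{99}

\bibitem{ASW} M. Aissen, I. J. Schoenberg and A. M. Whitney, \emph{On the generating functions of totally positive sequences I}, J. Analyse Math. 2 (1952).

\bibitem{AHLS} N. Arkani-Hamed, T. Lam and M. Spradlin, \emph{Positive configuration space}, Comm. Math. Phys. 384 (2021).

\bibitem{BB} M. Baker and N. Bowler, \emph{Matroids over partial hyperstructures}, Adv. Math. 343 (2019).

\bibitem{BFZ} A. Berenstein, S. Fomin and A. Zelevinsky, \emph{Parametrizations of canonical bases and totally positive matrices}, Adv. Math. 122 (1996).

\bibitem{Bor} J. Boretsky, \emph{Positive tropical flags and the positive tropical Dressian}, arXiv:2111.12587; full version, \emph{Totally nonnegative tropical flags and the totally nonnegative flag Dressian}, arXiv:2208.09128.

\bibitem{BEW} J. Boretsky, C. Eur and L. Williams, \emph{Polyhedral and tropical geometry of flag positroids}, arXiv:2208.09131.

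\bibitem{BGW} A. Borovik, I. Gelfand and N. White, \emph{Coxeter Matroids}, Birkh\"auser, 2003.

\bibitem{CD} G. Cherlin and M. Dickmann, \emph{Real closed rings II. Model theory}, Ann. Pure Appl. Logic 25 (1983).

\bibitem{JLLO} M. Joswig, G. Loho, D. Luber and J. A. Olarte, \emph{Generalized permutahedra and positive flag Dressians}, arXiv:2111.13676.

\bibitem{Kas} M. Kashiwara, \emph{The flag manifold of Kac--Moody Lie algebra}, in Algebraic Analysis, Geometry, and Number Theory, Johns Hopkins Univ. Press, 1989.

\bibitem{LP} T. Lam and P. Pylyavskyy, \emph{Total positivity in loop groups I: whirls and curls}, Adv. Math. 230 (2012).

\bibitem{Mut} D. Muthiah, \emph{Double MV cycles and the Naito--Sagaki--Saito crystal}, arXiv:1108.5404.

\bibitem{NSS} S. Naito, D. Sagaki and Y. Saito, \emph{Toward Berenstein--Zelevinsky data in affine type $A$, I}, arXiv:1009.4526.

\bibitem{Ola} J. A. Olarte, \emph{Positivity for partial tropical flag varieties}, arXiv:2302.10171.

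\bibitem{Rie} K. Rietsch, \emph{Tropical Toeplitz matrices and parametrisations}, arXiv:2509.06944.

\bibitem{SW} D. Speyer and L. Williams, \emph{The positive Dressian equals the positive tropical Grassmannian}, Trans. Amer. Math. Soc. Ser. B 8 (2021).

\end{thebibliography}

\end{document}
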